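\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\l{\lambda}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Energy minimizing almost complex structures]{A short proof of partial regularity for energy minimizing almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. He proved that an almost complex structure which minimizes $\int_M|\nabla J|^2dv$ among those compatible with a fixed metric is smooth outside a set of codimension three. He also described its tangent structures and its singular strata. We give a short proof of these results, including the quantitative estimates. The main point is an explicit family of retractions of $\mathfrak{so}(2n)$ onto $SO(2n)/U(n)$ whose Lipschitz constant, in the mean, is $1+O(\dist)$. It allows a minimizer to be compared with arbitrary skew-symmetric fields. One cut-off argument then gives both compactness and $\epsilon$-regularity. No result from the regularity theory of harmonic maps is assumed.
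\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An almost Hermitian manifold $(M,g)$ of dimension $m=2n$ usually carries many almost complex structures compatible with $g$. The search for preferred ones goes back to Calabi-Gluck \cite{CG} and to Wood \cite{Wood}, who considered the energy
\[
E(J)=\int_M|\nabla J|^2dv.
\]
Its zeros are the K\"ahler structures, and its critical points are called \emph{harmonic}; see the survey \cite{Davidov}. W. He \cite{He} wrote the Euler-Lagrange equation as
\begin{equation}\label{H}
\Delta J-J\nabla_iJ\nabla_iJ=0
\end{equation}
and developed a regularity theory for minimizers in the class $W^{1,2}(\cJ_g)$ of \emph{admissible} structures. These are the $W^{1,2}$ sections of $\mathrm{End}(TM)$ with $J^2=-id$ and $J^t=-J$ almost everywhere.

Our purpose is to give a simple proof of the main theorem of \cite{He}. Let $\cS$ be the set of points near which $J$ is not smooth. A \emph{tangent structure} at $p$ is a limit of rescalings of $J$ about $p$. A structure on $\R^m$ is \emph{$k$-homogeneous} if it is invariant under dilations about $0$ and under translations by a $k$-dimensional subspace. Let $\cS^k$ be the set of points of $\cS$ at which no tangent structure is $(k+1)$-homogeneous.

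\begin{mainthm}[Sections 4 and 5]\label{main1}
Let $(M,g)$ be a closed almost Hermitian manifold of dimension $m=2n$. Then $E$ attains its minimum on $W^{1,2}(\cJ_g)$. There is $\epsilon=\epsilon(M,g)>0$ such that every minimizer $J$ has the following properties.
\begin{enumerate}
\item $J$ is a weak solution of \eqref{H}.
\item If $r\in(0,1)$ and $r^{2-m}\int_{B_r(p)}|\nabla J|^2dv<\epsilon$, then $J$ is smooth in $B_{r/2}(p)$.
\item Tangent structures exist at every point. Each is a locally energy-minimizing, weakly harmonic almost complex structure on Euclidean $\R^m$, homogeneous of degree zero.
\item $\cS^0\subset\cS^1\subset\cdots\subset\cS^{m-3}=\cS$, and $\cS^k$ has Hausdorff dimension at most $k$. In particular $\dim\cS\le m-3$.
\end{enumerate}
\end{mainthm}

The same argument proves the second theorem of \cite{He}. It concerns the quantitative strata $\cS^k_{\eta,r}$ of Definition \ref{strata} and the regularity scale
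\[
r^J(p)=\max\Big\{r\in[0,1]:\sup_{B_r(p)}\big(r|\nabla J|+r^2|\nabla^2J|\big)\le1\Big\},
\]
which is set equal to $0$ on $\cS$. We write $\cT_r$ for the $r$-neighborhood of a set.

\begin{mainthm}[Section 5]\label{main2}
For every minimizer $J$, all small $\eta>0$ and all $r\in(0,1)$,
\[
\Vol\big(\cT_r(\cS^k_{\eta,r})\big)\le C(M,g,\eta)\,r^{m-k-\eta}.
\]
For $q\in[2,3)$, both $\int_M|\nabla J|^qdv$ and $\int_M|\nabla^2J|^{q/2}dv$ are at most $\int_M(r^J)^{-q}dv\le C(M,g,q)$.
\end{mainthm}

The proof in \cite{He} works in coordinates, where each comparison tensor has to be corrected to become compatible with $g$. It obtains $\epsilon$-regularity from the variable mollification of Schoen-Uhlenbeck \cite{SU}, and compactness by quoting the extension lemma of Luckhaus \cite{Luckhaus}. Higher regularity requires a difference quotient iteration and a Bochner formula. Guo-Liu-Xiang \cite{GLX} later gave an easier proof of partial regularity based on the structure of the equation, together with refinements in the manner of Naber-Valtorta \cite{NV}. (We describe \cite{GLX} from memory and have not compared the proofs in detail. Those refinements are not considered here.)

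In an orthonormal frame $J$ is a map into the fixed manifold $N=SO(2n)/U(n)\subset\mathfrak{so}(2n)$, and it minimizes the Dirichlet energy up to small errors. One could now quote \cite{SU,Luckhaus}, but the difficulty would only be moved to those papers; see \cite{Simon,SLi} for accounts of that theory. We prove instead that a rescaling $u$ of a minimizer to scale $r$ satisfies
\begin{equation}\label{intro}
\int_{B_1}|du|^2\le\int_{B_1}\big(1+C\min\{1,\dist(y,N)\}\big)|dy|^2+Cr^2
\end{equation}
for \emph{every} skew-symmetric field $y$ equal to $u$ near $\p B_1$. With the constraint gone, maps can be glued by a cut-off function. One such gluing gives strong convergence of blow-ups, minimality of their limits, and energy decay. Besides Sobolev spaces and matrix algebra, we use only Weyl's integration formula and linear elliptic estimates.

The proof of \eqref{intro} rests on an idea of Hardt-Kinderlehrer-Lin \cite{HKL} and Hardt-Lin \cite{HL}, which is to average a singular retraction over translations; see also \cite{MMS}. For simply connected targets, \cite{HL} builds the retraction by obstruction theory and loses a constant factor in the energy. Here the retraction is explicit and the factor tends to $1$ near $N$. For this reason no Caccioppoli inequality or higher integrability is needed. The remaining ideas are classical. The cone comparison is from \cite{SU}, energy decay by blow-up is from \cite{HKL,Luckhaus}, and the covering argument is that of Cheeger-Naber \cite{CN}. We give all the proofs.

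Section 2 treats existence and sets up the frames. Section 3 proves the monotonicity formula and \eqref{intro}. Section 4 contains compactness and $\epsilon$-regularity, and Section 5 estimates the strata.

\section{Admissible structures in an orthonormal frame}

We may assume that $M$ is connected. If $n=1$, every admissible structure is parallel and there is nothing to prove, so let $n\ge2$. Constants depend only on $(M,g)$ unless stated otherwise. Matrices carry the inner product $\langle A,B\rangle=\mathrm{tr}(A^tB)$.

\begin{prop}\label{existence}
A minimizer exists. Every minimizer satisfies
\begin{equation}\label{weak}
\int_M\langle\nabla J,\nabla Y\rangle+\langle J\nabla_iJ\nabla_iJ,Y\rangle\,dv=0
\end{equation}
for all endomorphisms $Y\in L^\infty\cap W^{1,2}$.
\end{prop}

\begin{proof}
Since $|J|^2=m$, a minimizing sequence is bounded in $W^{1,2}$. A subsequence converges weakly and almost everywhere, and its limit is an admissible minimizer.

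Let $S\in L^\infty\cap W^{1,2}$ be skew and put $Q=e^{tS}$. Then $QJQ^{-1}$ is admissible, and $|\nabla(QJQ^{-1})|=|\nabla J+[Q^{-1}\nabla Q,J]|$ with $Q^{-1}\nabla Q=t\nabla S+O(t^2|\nabla S|)$. Since $J$ and $\nabla J$ anticommute, the first variation gives
\[
0=\int_M\langle\nabla J,[\nabla S,J]\rangle\,dv=2\int_M\langle J\nabla J,\nabla S\rangle\,dv.
\]
As $J\nabla_iJ$ is skew, the last integral also vanishes for $S$ that are not skew. The choice $S=JY$ gives \eqref{weak}.
\end{proof}

Put $V=\mathfrak{so}(m)$ and $N=\{K\in V:K^2=-id,\ \Pf K=1\}$, where $\Pf$ is the Pfaffian. Fix $r_0\in(0,1]$ below the injectivity radius, so small that each $\exp_p$ is $2$-Lipschitz on $B_{r_0}$. An orthonormal basis of $T_pM$ gives normal coordinates $x\in B_{r_0}\subset\R^m$. By parallel transport along rays it also gives an orthonormal frame. We have $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\nabla=d+[\Gamma,\cdot\,]$ with $\Gamma=O(|x|)$. The derivatives of $g_{ij}$ and $\Gamma$ are bounded uniformly in $p$.

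Let $u$ be the matrix of $J$ in this frame. The function $\Pf u\in W^{1,2}$ takes only the values $\pm1$, so it is constant. After changing the sign of a basis vector if necessary, $u$ takes values in $N$. Conversely, every $w\in W^{1,2}(B_r,N)$ is the matrix of an admissible structure $K$ on $B_r(p)$, and for $r\le r_0$,
\begin{equation}\label{density}
\Big||\nabla K|^2\sqrt{\det g}-|dw|^2\Big|\le C(r^2|dw|^2+1)\quad\text{on }B_r.
\end{equation}
Here $|dw|$ is the Euclidean norm, and integrals in coordinates are Euclidean. We write
\[
J_{p,r}(x)=u(rx),\qquad D(p,r)=\int_{B_1}|dJ_{p,r}|^2,\qquad \Theta(p,r)=r^{2-m}\int_{B_r(p)}|\nabla J|^2dv.
\]
A tangent structure at $p$ is an $L^2_{loc}(\R^m)$ limit of $J_{p,r_i}$ with $r_i\to0$. The components in the coordinate frame, used in \cite{He}, differ from $u$ by $O(|x|^2)$ and give the same limits.

From now on $J$ is a minimizer. If $r\le r_0$ and $w\in W^{1,2}(B_1,N)$ has the same trace as $J_{p,r}$, then
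\begin{equation}\label{almost}
D(p,r)\le\int_{B_1}|dw|^2+Cr^2\big(1+D(p,r)\big).
\end{equation}
Indeed, this is trivial if $\int_{B_1}|dw|^2\ge D(p,r)$. Otherwise it follows from the minimality of $J$ and from \eqref{density}, applied to $u$ and to $w(\cdot/r)$.

\section{Monotonicity formula and comparison structures}

\subsection{The monotonicity formula}

\begin{prop}\label{mono}
There are constants $C_1$ and $\Lambda$ such that $\Phi(p,r)=D(p,r)+C_1r^2$ is nondecreasing in $r\in(0,r_0]$, and
\[
0\le\Phi\le\Lambda,\qquad|\Phi(p,r)-\Theta(p,r)|\le Cr^2.
\]
If $T:\R^m\to N$ is locally energy-minimizing and $\rho^{2-m}\int_{B_\rho(x)}|dT|^2$ does not depend on $\rho$, then $T$ is invariant under dilations about $x$.
\end{prop}

\begin{proof}
For almost every $r$, the cone $w(x)=u(rx/|x|)$ lies in $W^{1,2}(B_1,N)$ and
\[
(m-2)\int_{B_1}|dw|^2=r^{3-m}\int_{\p B_r}\big(|du|^2-|\p_ru|^2\big).
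\]
Also $r\p_rD=r^{3-m}\int_{\p B_r}|du|^2-(m-2)D$. So \eqref{almost} gives
\begin{equation}\label{diff}
r\p_rD\ge r^{3-m}\int_{\p B_r}|\p_ru|^2-Cr^2(1+D).
\end{equation}
Thus $e^{Cr^2}(1+D)$ is nondecreasing. At $r=r_0$ it is bounded in terms of $\min E$, which depends only on $(M,g)$. Hence $D\le C$, and the claims on $\Phi$ follow from \eqref{diff} and \eqref{density}. For $T$, the same computation gives \eqref{diff} with $C=0$, so the radial derivative about $x$ vanishes.
\end{proof}

\subsection{A projection onto $N$}

For $\l\in\R^n$ let $X(\l)\in V$ be block diagonal with blocks $\left(\begin{smallmatrix}0&\l_j\\-\l_j&0\end{smallmatrix}\right)$, and let $J_0=X(1,\dots,1)$. Every $A\in V$ has a normal form
\[
A=QX(\l)Q^{-1},\qquad Q\in SO(m),\qquad\l_1\ge\cdots\ge\l_{n-1}\ge|\l_n|.
\]
The $|\l_j|$ are the singular values of $A$, each occurring twice, and $\l_n$ has the sign of $\Pf A$. Singular values are $1$-Lipschitz in $A$, and $\l_n$ can change sign along a segment only by vanishing. So each $\l_j$ is a $1$-Lipschitz function on $V$. Define
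\[
\gamma(A)=\l_{n-1}+\l_n\ge0,\qquad\Pi(A)=QJ_0Q^{-1}\in N.
\]
The function $\gamma$ is $2$-Lipschitz. On $N$ we have $\gamma=2$ and $\Pi=id$.

\begin{lemma}\label{matrix}
The function $\gamma^{-2}$ is locally integrable on $V$. The map $\Pi$ is well defined on $\{\gamma>0\}$, and there
\begin{equation}\label{lip}
|\Pi(A)-\Pi(B)|^2\le2\big(\gamma(A)^{-2}+\gamma(B)^{-2}\big)|A-B|^2.
\end{equation}
\end{lemma}

\begin{proof}
Weyl's integration formula \cite[Section 3.14]{DK} states that, for measurable $f\ge0$ invariant under conjugation by $SO(m)$,
\[
\int_Vf(A)\,dA=c_n\int_{\l_1\ge\cdots\ge\l_{n-1}\ge|\l_n|}f(X(\l))\prod_{i<j}(\l_i^2-\l_j^2)^2\,d\l.
\]
The product contains the factor $\gamma^2$, which proves the first claim.

Let $J_1=X(1,\dots,1,-1)$ and let $e_j$ be the standard basis of $\R^n$. Then
\[
X(\l)=\frac\gamma2J_0+\frac{\l_{n-1}-\l_n}2J_1+\sum_{j<n}(\l_j-\l_{n-1})X(e_j),
\]
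and all coefficients are nonnegative. We pair each term with $J_0-K$, where $K\in N$. First, $\langle J_0,J_0-K\rangle=\frac12|J_0-K|^2$. Next, $\langle X(e_j),J_0-K\rangle\ge0$ because the entries of $K$ are at most $1$.

Finally, $K$ and $J_1$ have opposite Pfaffians, so $(1-t)K\xi=-tJ_1\xi$ for some $t\in(0,1)$ and some unit vector $\xi$. Both matrices are orthogonal, so $t=\frac12$ and $|(K-J_1)\xi|=2$. The singular values of a skew matrix occur in pairs, hence $|K-J_1|^2\ge8$. This says that $\langle J_1,K\rangle\le m-4=\langle J_1,J_0\rangle$, that is, $\langle J_1,J_0-K\rangle\ge0$.

Conjugating by $Q$, we conclude that for any choice of normal form,
\[
\langle A,\Pi(A)-K\rangle\ge\tfrac14\gamma(A)|\Pi(A)-K|^2\qquad(K\in N).
\]
Take $K=\Pi(B)$, exchange $A$ and $B$, and add. By Cauchy-Schwarz,
\[
|\Pi(A)-\Pi(B)|\le\frac{4|A-B|}{\gamma(A)+\gamma(B)}.
\]
The case $A=B$ shows that $\Pi$ is well defined, and \eqref{lip} follows by convexity of $t^{-2}$.
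\end{proof}

\begin{rmk}
Where $\Pf A>0$, $\Pi(A)$ is the orthogonal polar factor of $A$, which is also used in \cite{He}. The last estimate is an analogue of perturbation bounds for polar factors such as \cite{RLi}, and $\langle J_1,K\rangle\le m-4$ is a case of Kostant's convexity theorem \cite{Kostant}. The polar factor jumps across the hypersurface $\Pf A=0$. The map $\Pi$ is singular only on $\{\gamma=0\}$, which has codimension three. For $n=2$ it normalizes the self-dual part of $A$.
\end{rmk}

We set $\Pi=J_0$ on the null set $\{\gamma=0\}$.

\subsection{Comparison without the constraint}

Put $\delta(y)=\min\{1,\dist(y,N)\}$ for $y\in V$. Let $\E$ denote the mean value over $a$ in the unit ball of $V$.

\begin{lemma}\label{retraction}
There are maps $P_a:V\to N$, Borel in $(a,y)$ and equal to the identity on $N$, such that for all $y,y'\in V$,
\[
\E\,|P_a(y)-P_a(y')|^2\le\big(1+C\delta(y)+C\delta(y')\big)|y-y'|^2.
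\]
\end{lemma}

\begin{proof}
The nearest point projection onto the ball $\{|y|\le\sqrt m\}$ fixes $N$ and increases neither $|y-y'|$ nor $\delta$. So it suffices to define $P_a$ on this ball. Put
\[
P_a(y)=\Pi(z),\qquad z=y+\delta(y)^2a.
\]
If $z'$ corresponds to $y'$, then $|z-z'|\le(1+\delta(y)+\delta(y'))|y-y'|$. By \eqref{lip}, it remains to show that
\[
\E\,\gamma(z)^{-2}\le\tfrac14+C\delta(y).
\]
If $\delta(y)\le\frac14$, then $\dist(z,N)\le2\delta(y)$. Hence $\gamma(z)\ge2-4\delta(y)\ge1$ for all $a$, which suffices. If $\delta(y)>\frac14$, then $z$ is uniformly distributed in a ball of radius at least $\frac1{16}$ inside $\{|A|\le\sqrt m+1\}$. The mean is then bounded by Lemma \ref{matrix}.
\end{proof}

\begin{thm}\label{comparison}
Let $Rr\le r_0$, and let $y\in W^{1,2}(B_R,V)$ agree with $J_{p,r}$ outside a compact subset of $B_R$. Then
\begin{equation}\label{key}
\int_{B_R}|dJ_{p,r}|^2\le\int_{B_R}\big(1+C\delta(y)\big)|dy|^2+CR^mr^2.
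\end{equation}
\end{thm}

\begin{proof}
By scaling we may take $R=1$. The maps $w_a=P_a\circ y$ take values in $N$ and agree with $J_{p,r}$ near $\p B_1$. Let $\p_j^h$ be the difference quotient in the direction $x_j$, and let $h\downarrow0$ along a sequence. The quotients $\p_j^hy$, restricted to $B_{1-h}$, converge to $\p_jy$ in $L^2$. The translates of the bounded function $\delta(y)$ converge to it in measure. So Lemma \ref{retraction} and Fatou's lemma give
\[
\E\sum_j\liminf_{h\to0}\int_{B_{1-h}}|\p_j^hw_a|^2\le\int_{B_1}\big(1+2C\delta(y)\big)|dy|^2.
\]
Choose $a$ for which the sum is at most its mean. Then $w_a\in W^{1,2}(B_1,N)$, and $\int_{B_1}|dw_a|^2$ is at most the right side. Now apply \eqref{almost} with $w=w_a$, and use $D\le\Lambda$.
\end{proof}

\section{Regularity of energy-minimizing structures}

\subsection{A compactness lemma}

The next lemma will be used twice, once with $t_i=1$ and once with $t_i\to0$.

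\begin{lemma}\label{compact}
Let $J_i$ be minimizers and $u_i=(J_i)_{p_i,r_i}$, where $Rr_i\le r_0$. Let $c_i\in V$ and $t_i\in(0,1]$ with $r_i/t_i\to0$. Suppose that $v_i=(u_i-c_i)/t_i$ converges weakly to $v$ in $W^{1,2}(B_R,V)$. Then $v_i\to v$ strongly in $W^{1,2}_{loc}(B_R)$. Moreover,
\[
\int_{B_R}|dv|^2\le\int_{B_R}|dK|^2
\]
for every $K\in W^{1,2}(B_R,V)$ such that $K-v$ has compact support in $B_R$ and $\delta(c_i+t_iK)\to0$ in measure.
\end{lemma}

\begin{proof}
By Rellich's theorem $v_i\to v$ in $L^2$. It suffices to argue along a subsequence for which $|dv_i|^2dx$ converges weakly to a finite measure $\mu$ on $B_R$. Note that $\mu\ge|dv|^2dx$. Take $\rho<\sigma<R$ with $K=v$ outside $B_\rho$ and $\mu(\p B_\rho)=0$. Take $\chi\in C_0^\infty(B_\sigma,[0,1])$ equal to $1$ on $B_\rho$, and apply \eqref{key} to
\[
y=c_i+t_i\big(\chi K+(1-\chi)v_i\big).
\]
Outside $B_\sigma$ we have $y=u_i$ and $\delta(y)=0$, so the two integrands agree there. After division by $t_i^2$ we obtain
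\[
\begin{split}
\int_{B_\sigma}|dv_i|^2\le{}&\int_{B_\rho}\big(1+C\delta(c_i+t_iK)\big)|dK|^2+CR^m\frac{r_i^2}{t_i^2}\\
&+C\int_{B_\sigma\setminus B_\rho}\big(|dv|^2+|dv_i|^2+|d\chi|^2|v-v_i|^2\big).
\end{split}
\]
Letting $i\to\infty$ gives $\mu(B_\sigma)\le\int_{B_\rho}|dK|^2+C\mu(\bar B_\sigma\setminus B_\rho)$. Letting $\sigma\downarrow\rho$ then gives
\[
\int_{B_\rho}|dv|^2\le\mu(\bar B_\rho)\le\int_{B_\rho}|dK|^2.
\]
This proves the inequality. The choice $K=v$ is allowed, since $\delta(c_i+t_iv)\le|v-v_i|$. It shows that $\mu=|dv|^2dx$, so the convergence is strong.
\end{proof}

\subsection{Tangent almost complex structures}

\begin{thm}\label{blowup}
Let $J_i$ be minimizers, $p_i\in M$ and $r_i\to0$. A subsequence of $(J_i)_{p_i,r_i}$ converges strongly in $W^{1,2}_{loc}(\R^m)$ to a locally energy-minimizing map $T:\R^m\to N$. If $q_i=\exp_{p_i}(r_ix_i)$ and $x_i\to x$, then along this subsequence
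\begin{equation}\label{limit}
\Phi_{J_i}(q_i,\rho r_i)\to\rho^{2-m}\int_{B_\rho(x)}|dT|^2\qquad\text{for every }\rho>0.
\end{equation}
\end{thm}

\begin{proof}
The energy on $B_R$ is at most $\Lambda R^{m-2}$, so a subsequence converges weakly on every ball. Lemma \ref{compact} with $c_i=0$ and $t_i=1$ gives the first assertion. By \eqref{density}, the rescaled energy densities of $J_i$ converge to $|dT|^2$ in $L^1_{loc}$. The rescaled metrics converge to the Euclidean one, so the rescaled ball $B_{\rho r_i}(q_i)$ lies between $B_{\rho-o(1)}(x)$ and $B_{\rho+o(1)}(x)$. This proves \eqref{limit} for $\Theta$, and hence for $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (3)]
Take $J_i=J$ and $p_i=q_i=p$. An admissible structure on $\R^m$ which agrees with $T$ outside a ball has Pfaffian $1$, so $T$ minimizes among all such structures. It is weakly harmonic by the computation in Proposition \ref{existence}, with compactly supported variations. The limit in \eqref{limit} equals $\lim_{r\to0}\Phi(p,r)$ for every $\rho$. So $T$ is homogeneous by Proposition \ref{mono}.
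\end{proof}

\subsection{The $\epsilon$-regularity theorem}

\begin{thm}\label{regular}
There is $\epsilon>0$ such that, if $r\in(0,1]$ and $\Theta(p,r)<\epsilon$, then $J$ is smooth in $B_{r/2}(p)$ and $|\nabla^kJ|\le C_kr^{-k}$ there for all $k\ge1$. In particular $r^J(p)\ge cr$ for a constant $c>0$.
\end{thm}

This contains Theorem \ref{main1} (2). We first prove a decay estimate for $F(p,r)=D(p,r)+r^{3/2}$.

\begin{lemma}\label{decay}
There is $\epsilon_0>0$ such that, if $r\le r_0$ and $F(p,r)\le\epsilon_0$, then $F(p,r/2)\le\frac25F(p,r)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $J_i,p_i,r_i$ with $t_i^2:=F(p_i,r_i)\to0$. Then $r_i^2/t_i^2\le r_i^{1/2}\to0$. Let $c_i$ be the mean of $u_i=(J_i)_{p_i,r_i}$ over $B_1$. Put $v_i=(u_i-c_i)/t_i$ and $b_i=r_i^{3/2}/t_i^2$, so that $\int_{B_1}|dv_i|^2=1-b_i$. By the Poincar\'e inequality we may assume that $v_i\to v$ weakly in $W^{1,2}(B_1)$ and that $b_i\to b\in[0,1]$.

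For every $K\in W^{1,2}(B_1,V)$ we have $\delta(c_i+t_iK)\le t_i|K-v_i|\to0$ in $L^2$. By Lemma \ref{compact}, $v$ is therefore an unconstrained minimizer, that is, a harmonic function, and $v_i\to v$ strongly on $B_{1/2}$. Since $|dv|^2$ is subharmonic,
\[
\lim_{i\to\infty}\frac{F(p_i,r_i/2)}{F(p_i,r_i)}=2^{m-2}\int_{B_{1/2}}|dv|^2+2^{-3/2}b\le\frac{1-b}4+2^{-3/2}b<\frac25.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Let $s=\kappa r$ with $\kappa\le r_0/4$. For $q\in B_{3r/4}(p)$ we have $F(q,s)\le\kappa^{2-m}\epsilon+C\kappa^{3/2}$. This is at most $\epsilon_0$ if we fix first $\kappa$ and then $\epsilon$ small enough. Iterating Lemma \ref{decay} gives $\Theta(q,2^{-j}s)\le C(2/5)^j$. Summing over dyadic annuli,
\begin{equation}\label{potential}
\int_{B_s(q)}\frac{|\nabla J|^2(y)}{\dist(q,y)^{m-1}}\,dv(y)\le\frac Cs\sum_{j\ge0}2^j\Big(\frac25\Big)^j\le\frac Cs.
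\end{equation}

Fix $q_0\in B_{r/2}(p)$ and let $u$ be the matrix of $J$ in the frame centered at $q_0$. By \eqref{weak}, $\Delta_gu=f(x,u,du)$, where $\Delta_g$ is the scalar Laplacian. Here $f$ is a polynomial in $(u,du)$ with smooth coefficients, of degree at most two in $du$. Let $\chi$ be a standard cut-off function supported in $B_{s/2}(q_0)$ and equal to $1$ on $B_{s/4}(q_0)$. Then
\[
|\Delta_g(\chi u)|\le C\big(s^{-2}+|\nabla J|^2\big)\mathbf 1_{B_{s/2}(q_0)}.
\]
The Green function of $M$ satisfies $|\nabla G(q,y)|\le C\dist(q,y)^{1-m}$ \cite[Theorem 4.13]{Aubin}, and Green's representation extends by duality to functions whose Laplacian is in $L^1$. With \eqref{potential}, this gives for almost every $q\in B_{s/4}(q_0)$
\[
|du|(q)\le C\int_M\frac{|\Delta_g(\chi u)|(y)}{\dist(q,y)^{m-1}}\,dv(y)\le\frac Cs.
\]
So on $B_{1/4}$ the map $J_{q_0,s}$ is uniformly Lipschitz, and its equation has a uniformly bounded right side. The interior $L^p$ estimates \cite[Chapter 9]{GT} bound it in $C^{1,1/2}$ on a smaller ball. Repeated use of the Schauder estimates \cite[Chapter 6]{GT} then bounds all its derivatives on $B_{1/8}$.
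\end{proof}

\section{Quantitative strata and the size of the singular set}

\subsection{The quantitative strata}

\begin{defn}\label{strata}
We call $J$ \emph{$(\eta,s,k)$-homogeneous at $p$} if $\int_{B_1}|J_{p,s}-T|^2\le\eta$ for some $k$-homogeneous admissible structure $T$ on $\R^m$. For $\eta\in(0,r_0]$ and $0\le k<m$, let $\cS^k_{\eta,r}$ be the set of points at which $J$ is $(\eta,s,k+1)$-homogeneous for no $s\in[r,\eta]$.
\end{defn}

These sets grow as $r$ increases or $\eta$ decreases. The strata of \cite{He} are defined with all scales $s\in[r,1]$, and with coordinate components, which change $J_{p,s}$ by $O(s^2)$. The stratum of \cite{He} with parameters $\eta,r$ therefore lies in our $\cS^k_{\eta',r}$ for all sufficiently small $\eta'$. So Theorem \ref{main2} contains the estimate of \cite{He} for every $\eta>0$.

\begin{thm}\label{cover}
For $r\in(0,1)$, the set $\cS^k_{\eta,r}$ is the union of at most $C(M,g,\eta)\,r^{-k-\eta}$ sets of diameter at most $r$.
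\end{thm}

We first deduce the main theorems, and prove Theorem \ref{cover} at the end.

\subsection{Dimension and regularity scale}

Suppose that bounded $k$-homogeneous maps converge in $L^2(B_1)$. By homogeneity they converge in $L^2_{loc}(\R^m)$. A subsequence of their $k$-planes converges, so the limit is $k$-homogeneous. We use this fact twice below.

\begin{lemma}\label{top}
There is $\eta_0\in(0,r_0]$ such that, if $s\le\eta_0$ and $J$ is $(\eta_0,s,m-2)$-homogeneous at $p$, then $\Theta(p,s)<\epsilon$.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{blowup} gives a limit $T$ with $\epsilon\le\int_{B_1}|dT|^2<\infty$ which agrees on $B_1$ with an $(m-2)$-homogeneous map. Such a map depends only on the polar angle in a $2$-plane. Since $\int_0^1d\rho/\rho=\infty$, it has finite energy only if it is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (4)]
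By Lemma \ref{top} and Theorem \ref{regular}, a point with an $(m-2)$-homogeneous tangent structure is regular. Hence $\cS=\cS^{m-3}$.

Put $A_\eta=\bigcap_{r>0}\cS^k_{\eta,r}$. For $\eta'\le\eta$ we have $A_\eta\subset A_{\eta'}$, so Theorem \ref{cover} gives $\dim A_\eta\le k+\eta'$. Thus $\dim A_\eta\le k$. Suppose that $p\notin A_{1/i}$ for all large $i$. Then $J$ is $(1/i,s_i,k+1)$-homogeneous at $p$ for some $s_i\le1/i$, and a subsequence of $J_{p,s_i}$ converges to a tangent structure. This limit is homogeneous and agrees on $B_1$ with a $(k+1)$-homogeneous map, so $p\notin\cS^k$. Therefore $\cS^k\subset\bigcup_iA_{1/i}$, and $\dim\cS^k\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The volume estimate is immediate from Theorem \ref{cover}. For $\eta\le\eta_0$, Lemma \ref{top} and Theorem \ref{regular} give $\{r^J<cr\}\subset\cS^{m-3}_{\eta,r}$. Hence $\Vol\{r^J<cr\}\le Cr^{3-\eta}$. Choosing $\eta<3-q$ and summing over $r=2^{-j}$ bounds $\int_M(r^J)^{-q}dv$. Finally, $|\nabla J|$ and $|\nabla^2J|^{1/2}$ are at most $1/r^J$ by definition.
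\end{proof}

\subsection{Proof of Theorem \ref{cover}}

We follow Cheeger-Naber \cite{CN}.

\begin{lemma}[Cone splitting]\label{split}
Given $\eta\in(0,r_0]$ and $\tau\in(0,1)$, there is $\zeta\in(0,\eta)$ such that the following holds for every minimizer and every $s\le\zeta^2$. Let
\[
G_s=\big\{q\in\cS^k_{\eta,s}:\Phi(q,s/\zeta)-\Phi(q,\zeta s)\le\zeta\big\}.
\]
If $p\in G_s$, then $\{x\in\bar B_1:\exp_p(sx)\in G_s\}$ lies within distance $\tau$ of a $k$-dimensional subspace.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $J_i,p_i,s_i$ with $\zeta_i\to0$. In the $i$-th set choose successively points $x_i^1,\dots,x_i^{k+1}$, each at distance more than $\tau$ from the span of the preceding ones. Along a subsequence they converge to linearly independent vectors $x^1,\dots,x^{k+1}$, and $(J_i)_{p_i,s_i}\to T$ as in Theorem \ref{blowup}.

For $x=0$ and for $x=x^j$, the definition of $G_s$ and the monotonicity of $\Phi$ show that the limit in \eqref{limit} does not depend on $\rho$. By Proposition \ref{mono}, $T$ is invariant under dilations about each of these points. Dilation by $\l$ about $x^j$, followed by dilation by $1/\l$ about $0$, is translation by $(1/\l-1)x^j$. So $T$ is $(k+1)$-homogeneous. For large $i$ this contradicts $p_i\in\cS^k_{\eta,s_i}$.
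\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
There is $C_0=C_0(M,g)$, independent of $\tau$ and $\eta$, with the following two properties. Any subset of $M$ of diameter at most $s\le1$ splits into at most $C_0\tau^{-m}$ sets of diameter at most $\tau s$. If $s\le\zeta^2$ and the subset lies in $G_s$, then $C_0\tau^{-k}$ sets suffice, by Lemma \ref{split}. Fix $\tau$ so that $C_0\le\tau^{-\eta/2}$, and let $\ell$ be the least integer with $\tau^\ell\le r$.

Let $q\in\cS^k_{\eta,r}$ and $0\le j<\ell$, so that $q\in\cS^k_{\eta,\tau^j}$. Call $j$ \emph{bad} for $q$ if $\tau^j>\zeta^2$, or if $\tau^j\le\zeta^2$ and $q\notin G_{\tau^j}$. In the second case $\Phi(q,\cdot)$ increases by more than $\zeta$ across $[\zeta\tau^j,\tau^j/\zeta]$. These intervals have overlap at most $1+2\log\zeta/\log\tau$, and $\Phi(q,\cdot)$ is monotone with values in $[0,\Lambda]$. So $q$ has at most $L=L(M,g,\eta)$ bad indices.

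Sort the points of $\cS^k_{\eta,r}$ by their sets of bad indices. This gives at most $(\ell+1)^L$ classes. Split each class into at most $C$ sets of diameter at most $1$. Then subdivide at the scales $s=\tau^j$, $j=0,\dots,\ell-1$, using the bound $C_0\tau^{-k}$ whenever $j$ is not bad for the class. The final sets have diameter at most $\tau^\ell\le r$. Their number is at most
\[
C(\ell+1)^L\tau^{-mL}(C_0\tau^{-k})^\ell\le C(M,g,\eta)\,\tau^{-\ell(k+\eta)}.
\]
Since $\tau^\ell>\tau r$, the theorem follows.
\end{proof}

\end{document}
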